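\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\numberwithin{equation}{section}

\begin{document}

\title{On centralizers in free products of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be domains over an algebraically closed field $k$, and let $u\in A*B$ be an element that is not conjugate into a factor. We show that the centralizer of $u$ is $k[t,t^{-1}]$ or the ring of an affine curve with one place at infinity, and that every such curve occurs. The curve is rational if $A$ and $B$ embed in division algebras, and it is the affine line if they are division algebras.
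\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and let $A$ and $B$ be associative unital $k$-algebras without zero divisors. Their free product $R=A*B$ is their coproduct in the category of $k$-algebras. Cohn showed in~\cite{C1} that $R$ is again a domain. We call $u\in R$ \emph{hyperbolic} if no conjugate of $u$ by a unit of $R$ lies in $A\cup B$. In a free product of groups the analogous elements have infinite cyclic centralizers. For algebras, the problem of finding the centralizer $\Z(u)$ has been treated for particular factors. Bergman~\cite{B1} proved Cohn's conjecture that a non-scalar element of a free algebra has centralizer $k[t]$. In a free group algebra the centralizers are rings of nonsingular curves~\cite{M}, and Miasnikov and Myasnikov~\cite{MM} have recently shown that they are $k[t]$ or $k[t,t^{-1}]$. Snoj~\cite{Sn} proved that the centralizers of non-scalar elements of $k\langle X\rangle*k[Y]$ are commutative. Finiteness results for centralizers in skew field coproducts are due to Schofield~\cite[Ch.~11]{Sc}. For general domains $A$ and $B$ there is no ordered basis of monomials, no weak algorithm and no skew field of fractions, and even the commutativity of $\Z(u)$ seems to have been unknown.

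Here we solve the problem for arbitrary factors. The algebras that occur as centralizers of hyperbolic elements are exactly $k[t,t^{-1}]$ and the rings of the affine curves, possibly singular, with one place at infinity (Theorems~\ref{structure} and~\ref{curves}). If the factors are required to embed in division algebras, the list shrinks to $k[t,t^{-1}]$ and the subalgebras of $k[t]$ other than $k$ (Corollary~\ref{embeddable} and Proposition~\ref{singular}). If the factors are division algebras, only $k[t,t^{-1}]$ and $k[t]$ remain (Theorem~\ref{division}). Thus the commutativity in Bergman's theorem extends to all domains, while the rationality can fail, but only for factors that lie in no skew field. Ground fields that are not algebraically closed are discussed in Remark~\ref{fields}.

\section{Preliminaries}

This section introduces a length function on $R$ and computes the length of a product. The reduction by units that we use goes back to~\cite{C1}.

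Put $A_i=A$ for even $i$ and $A_i=B$ for odd $i$, and write $\ov a$ for the class of $a\in A_i$ in $\ov A_i=A_i/k$. Fix bases of $A$ and $B$ containing $1$. A \emph{reduced word} is a product of basis elements other than $1$, taken alternately from $A$ and $B$. These words, the empty one included, form a basis of $R$. We let $|x|$ be the greatest number of letters in a reduced word occurring in $x$. Let $R_i^m$ be the subspace $A_iA_{i+1}\cdots A_{i+m}$, with $R_i^m=0$ for $m<0$. Listing the reduced words in these spaces gives
$$
R_i^m/R_i^{m-2}\cong A_i\ot\ov A_{i+1}\ot\cdots\ot\ov A_{i+m-1}\ot A_{i+m}\qquad\text{for $m\ge1$.}
$$
An \emph{arrow of type $(i,j)$} is a nonzero element of $R$ together with a pair of integers $(i,j)$ taken modulo $2$. The product of arrows of types $(i,j)$ and $(j,l)$ is given the type $(i,l)$. When no type is specified, it is $(0,0)$.

\begin{notations}
For an arrow $x$ of type $(i,j)$ we set
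\begin{itemize}
\item[-] $\ell(x):=\min\{m: m\equiv j-i \pmod 2\text{ and }x\in R_i^m\}$, the \emph{length} of $x$,
\item[-] $T(x):=$ the class of $x$ in $R_i^m/R_i^{m-2}$, where $m=\ell(x)$,
\item[-] $F(x)\subseteq A_i$ and $L(x)\subseteq A_j$, the smallest subspaces such that $T(x)$ lies in $F(x)\ot\ov A_{i+1}\ot\cdots\ot L(x)$. They are defined when $\ell(x)\ge1$.
\end{itemize}
\end{notations}

For every type we have $|x|-1\le\ell(x)\le|x|+1$. We put $\ell(0)=-\infty$.

\begin{proposition}\label{tops}
Let $x$ and $y$ be arrows of types $(i,j)$ and $(j,l)$, and of lengths $m$ and $n$.
\begin{enumerate}
\item The class $T(x)T(y)$ of $xy$ in $R_i^{m+n}/R_i^{m+n-2}$ vanishes if and only if $m,n\ge1$, $L(x)=ka^{-1}$ and $F(y)=ka$ for some unit $a$ of $A_j$.
\item Suppose that $n\ge 1$ and $F(y)=ka$ for a unit $a$. Then $a^{-1}y$, regarded as an arrow of type $(j+1,l)$, has length $n-1$. If $n\ge2$, its space $F$ is different from $k$.
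\item Suppose that $m\ge1$ and $L(x)=ka^{-1}$ for a unit $a$. Then $xa$, regarded as an arrow of type $(i,j+1)$, has length $m-1$. If $m\ge2$, its space $L$ is different from $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\enspace If $m=0$ or $n=0$ the class is nonzero, because $A_j$ is a domain. Otherwise write $T(x)=\sum x_r\ot a_r$ and $T(y)=\sum b_s\ot y_s$, where $(a_r)$ and $(b_s)$ are bases of $L(x)$ and $F(y)$. The $x_r$ are linearly independent, so are the $y_s$, and
$$
T(x)T(y)=\sum x_r\ot\ov{a_rb_s}\ot y_s .
$$
This vanishes exactly when $L(x)F(y)\subseteq k$. In a domain that means that both spaces are lines, spanned by mutually inverse elements.

\smallskip

\noindent(2)\enspace For the type $(j,l)$, the first tensor factor of $T(a^{-1}y)$ is $1$. Hence $a^{-1}y$ lies in $R_{j+1}^{n-1}+R_j^{n-2}=R_{j+1}^{n-1}$. It does not lie in $R_j^{n-2}$, which contains $R_{j+1}^{n-3}$. So the new length is $n-1$. If the new space $F$ were $k$, the same argument would give $a^{-1}y\in R_j^{n-2}$.

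\smallskip

\noindent(3)\enspace Apply item~(2) to the opposite algebra.
\end{proof}

Apply item~(2) to $y$ as many times as possible, and let $a_1,a_2,\dots$ be the units removed. This defines a sequence of lines
$$
\beta(y)=(ka_1,ka_2,\dots).
$$
Item~(3) defines a sequence $\alpha(x)$ in the same way. These sequences have at most $\ell(y)$ and $\ell(x)$ terms respectively, and only their first terms can be equal to $k$. Let $s(x,y)$ be the length of the longest common initial segment of $\alpha(x)$ and $\beta(y)$. Proposition~\ref{tops} gives the following formula at once.

\begin{corollary}\label{product}
Let $(ka_1,\dots,ka_s)$ be that segment and put $h=a_1\cdots a_s$. Then $xy\ne0$,
$$
\ell(xy)=\ell(x)+\ell(y)-2s(x,y)\qquad\text{and}\qquad T(xy)=T(xh)T(h^{-1}y),
$$
where $xh$ and $h^{-1}y$ have types $(i,j+s)$ and $(j+s,l)$. In particular we have $\ell(xy)\ge|\ell(x)-\ell(y)|$.
\end{corollary}

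For $u\ne0$ the sequence $\ell(u^N)$ is subadditive, so we can define
$$
\lambda(u):=\lim_{N\to\infty}\frac{\ell(u^N)}N=\lim_{N\to\infty}\frac{|u^N|}N .
$$
This number is invariant under conjugation.

\begin{proposition}\label{hyperbolic}
We have:
\begin{enumerate}
\item A nonzero element $u$ is hyperbolic if and only if $\lambda(u)>0$.
\item If $a\in A_i\setminus k$, then $\Z(a)\subseteq A_i$. Consequently, a non-scalar element that commutes with a hyperbolic element is hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\enspace Clearly $\lambda$ vanishes on the factors. Let $u$ be hyperbolic. Replace it by a conjugate and choose a type $(i,i)$ so that $m=\ell(u)$ is as small as possible. Then $m\ge2$.

Assume first that $L(u)F(u)\not\subseteq k$. We claim that $\ell(u^N)=Nm$. If this holds for $N$, then $T(u^N)=T(u)^N$, so $L(u^N)\subseteq L(u)$. Suppose that it fails for $N+1$. Applying Proposition~\ref{tops}(1) to $u^Nu$ and to $uu^N$, we get $L(u^N)F(u)\subseteq k$ and $\dim L(u)=1$. Then $L(u^N)=L(u)$, against our assumption.

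Assume now that $L(u)F(u)\subseteq k$. After conjugating by a unit of $A_i$ we have $T(u)=1\ot v\ot1$, and so $|u|=m-1$. The part of $u$ with $m-1$ letters is $v+v'$, where $v$ begins and ends in $\ov A_{i+1}$, and $v'$ begins and ends in $\ov A_i$. If $v'=0$, then $u\in R_{i+1}^{m-2}$, contrary to the choice of $m$. Hence $u^N$ has the nonzero component $v\ot v'\ot v\ot\cdots$, and $|u^N|=N(m-1)$.

\smallskip

\noindent(2)\enspace Let $x\in\Z(a)\setminus A_i$, with type $(i,i)$. From $aT(x)=T(x)a$ we get $aF(x)=F(x)$. So multiplication by $a$ has an eigenvector in the domain $A_i$, which forces $a\in k$.
\end{proof}

\section{The centralizer of a hyperbolic element}

From now on $u$ is hyperbolic and $C=\Z(u)$. Since $R$ is a domain and $k$ is algebraically closed, every element of $R\setminus k$ is transcendental. By the \emph{ring of a curve with one place at infinity} we mean a finitely generated commutative domain of dimension one whose elements have their poles at a single place of its field of fractions. Our aim in this section is to show that $C$ is either such a ring or a Laurent polynomial ring.

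The next proof uses the derivation attached to a free product in~\cite{V}. The statement is a counterpart for rings of the results of~\cite[Ch.~11]{Sc}.

\begin{proposition}\label{commutative}
The algebra $C$ is commutative and has finite rank over $k[u]$.
\end{proposition}

\begin{proof}
Make $R\ot R$ an $R$-bimodule by $x(p\ot q)y=xp\ot qy$. Let $\delta\colon R\to R\ot R$ be the derivation with $\delta(A)=0$ and $\delta(b)=b\ot1-1\ot b$ for $b\in B$. On a reduced word,
$$
\delta(a_1\cdots a_n)=\sum_{j=0}^n\varepsilon_j\,a_1\cdots a_j\ot a_{j+1}\cdots a_n,\qquad\text{with $\varepsilon_j=\pm1$ for $0<j<n$.}
$$
So, if $|x|=n$ and $0<j<n$, then $\delta(x)$ involves a tensor $w\ot w'$ of reduced words with $|w|=j$ and $|w'|=n-j$.

We claim that $\delta(u)$ is not of the form $u\Theta-\Theta u$. Otherwise $\delta(u^N)=u^N\Theta-\Theta u^N$ for all $N$. If the words in $\Theta$ have at most $b$ letters, then every $w\ot w'$ occurring in $\delta(u^N)$ has $|w|\le b$ or $|w'|\le b$. Hence $|u^N|\le2b+1$, which contradicts Proposition~\ref{hyperbolic}(1).

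Let $V$ and $V'$ be the $k(u)$-vector spaces obtained by localizing $R$ as a left and as a right $k[u]$-module. Both modules are torsion-free, and therefore so is their tensor product over $k[u]$. By the claim, the image $\xi$ of $\delta(u)$ in $V\ot_{k(u)}V'$ is nonzero. For $c\in C$, the equality $\delta(cu)=\delta(uc)$ reads
$$
c\,\delta(u)-\delta(u)c=u\,\delta(c)-\delta(c)u,
$$
so $c\xi=\xi c$. Let $W$ be the smallest subspace of $V$ with $\xi\in W\ot V'$. It is nonzero and finite dimensional, and $c\xi=\xi c$ gives $cW\subseteq W$. Each nonzero element of $k(u)\ot_{k[u]}C$ acts injectively on $V$. Hence this domain embeds in $W$ as a vector space, and it is a finite dimensional division algebra over $k(u)$. By Tsen's theorem it is commutative.
\end{proof}

Thus the field of fractions $K$ of $C$ is a function field in one variable. Since $C$ is commutative, the definition of $\lambda$ and the binomial formula give
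$$
\lambda(fg)\le\lambda(f)+\lambda(g)\quad\text{and}\quad\lambda(f+g)\le\max\{\lambda(f),\lambda(g)\}\qquad\text{for $f,g\in C$.}
$$
We say that $\lambda$ is \emph{additive} on $C$ if the first inequality is always an equality.

\begin{proposition}\label{additive}
If $\lambda$ is additive on $C$, then $C$ is a finitely generated $k[u]$-module, and it is the ring of a curve with one place at infinity.
\end{proposition}

\begin{proof}
The function $-\lambda$ extends to a nontrivial valuation of $K$ over $k$. So $\lambda$ is a positive multiple of $\deg:=-\ord_\fp$ for a place $\fp$. By Proposition~\ref{hyperbolic}, non-scalar elements of $C$ have positive degree.

We now use an argument of Amitsur~\cite{A}, in the form given in~\cite[Lemma~2.7 and Corollary~2.8]{GGV}. The degrees of the nonzero elements of $C$ form a monoid that generates the group $\mathbb Z$, so they meet every class modulo $n:=\deg u$. Choose $c_0,\dots,c_{n-1}\in C$, one of least degree in each class. The residue field at $\fp$ is $k$, so induction on the degree gives $C=\bigoplus_i k[u]c_i$. Hence $[K:k(u)]=n$, which shows that $\fp$ is the only pole of $u$. As $C$ is integral over $k[u]$, its elements have no other poles.
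\end{proof}

In the remaining case we will find a unit in $C$. The first step is to produce an infinite word in the units of the factors.

\begin{lemma}\label{ray}
If $\lambda$ is not additive on $C$, then there are units $a_n\in A_{n-1}$, for $n\ge1$, with $a_n\notin k$ for $n\ge2$, such that the products $h_n=a_1\cdots a_n$ satisfy
$$
\ell(h_n^{-1}ch_n)\le\ell(c)\qquad\text{for all $c\in C$ and all $n$.}
$$
Here $h_n$ has type $(0,n)$ and $h_n^{-1}$ has type $(n,0)$.
\end{lemma}

\begin{proof}
Take $f,g\in C$ with $\lambda(fg)<\lambda(f)+\lambda(g)$. By Corollary~\ref{product}, both $s(f^N,g^N)$ and $s(f^N,g^{N+1})$ tend to infinity. So $\beta(g^N)$ and $\beta(g^{N+1})$ share an initial segment whose length tends to infinity. Therefore the sequences $\beta(g^N)$ converge term by term to an infinite sequence $(ka_1,ka_2,\dots)$. The arrows $h_n$ and $h_n^{-1}$ have length $n$, and
\begin{equation}\label{hn}
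\begin{gathered}
T(h_n)=a_1\ot\ov a_2\ot\cdots\ot\ov a_n\ot1,\\
\beta(h_n)=\alpha(h_n^{-1})=(ka_1,\dots,ka_n),\qquad\alpha(h_n)=(k,ka_n^{-1},\dots,ka_2^{-1}).
\end{gathered}
\end{equation}

Fix $n$ and $c\ne0$, and choose $y=g^N$ such that $\beta(y)$ begins with $\beta(h_n)$. Put $x=h_n^{-1}c$. Since $xy=(h_n^{-1}y)c$, we have $\ell(xy)\le\ell(y)-n+\ell(c)$. Hence
$$
2s(x,y)\ge\ell(x)+n-\ell(c).
$$
The right side is also at most $2n$, because $\ell(x)\le n+\ell(c)$. Now $s(x,h_n)$ is the minimum of $n$ and $s(x,y)$, so Corollary~\ref{product} gives $\ell(xh_n)\le\ell(c)$.
\end{proof}

Keep the notation of this lemma. For $c\in R$ write $c_n=h_n^{-1}ch_n$, and consider the subalgebra
$$
E:=\{c\in R:\text{the sequence $\ell(c_n)$ is bounded}\},
$$
which contains $C$. For $c\ne0$, Corollary~\ref{product} shows that the even integers
$$
\tau(c):=\ell(ch_n)-n\qquad\text{and}\qquad\ov\tau(c):=\ell(h_n^{-1}c)-n
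$$
do not depend on $n\ge\ell(c)$. We set $\tau(0)=\ov\tau(0)=-\infty$. Clearly $\tau(c)\le\ell(c)$ and $\tau(c+c')\le\max\{\tau(c),\tau(c')\}$. Passing to the opposite algebra and replacing each $a_n$ by $a_n^{-1}$ preserves $E$ and interchanges $\tau$ and $\ov\tau$. So every statement about $\tau$ has a symmetric one about $\ov\tau$.

\begin{lemma}\label{degrees}
Let $c,c'\in E\setminus\{0\}$.
\begin{enumerate}
\item For all large $n$ we have $T(ch_n)\in kT(h_{n+\tau(c)})$ and $k\ov a_{n+\tau(c)}=k\ov a_n$.
\item If $\tau(c)=\tau(c')$, then $\tau(c-\gamma c')<\tau(c)$ for some $\gamma\in k$.
\item $\tau(cc')=\tau(c)+\tau(c')$.
\item $\tau(c)+\ov\tau(c)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be a bound for all the $\ell(c_n)$ and $\ell(c'_n)$.

\smallskip

\noindent(1)\enspace Fix $n>\ell(c)+1$. The number $s(c,h_N)$ is the same for all $N\ge n$, and it is smaller than $n$. By Corollary~\ref{product} there is a tensor $v$, with $n+\tau(c)$ factors, such that
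$$
T(ch_N)=v\ot\ov a_{n+1}\ot\cdots\ot\ov a_N\ot1\qquad\text{for all $N\ge n$.}
$$
On the other hand $ch_N=h_Nc_N$ and $s(h_N,c_N)\le b$. By Corollary~\ref{product} and~\eqref{hn},
$$
T(ch_N)=a_1\ot\ov a_2\ot\cdots\ot\ov a_{N-b}\ot v'
$$
for some tensor $v'$. Taking $N$ large, we see that $v\ot\ov a_{n+1}$ is a scalar multiple of $a_1\ot\ov a_2\ot\cdots\ot\ov a_{n+1+\tau(c)}$. Both assertions follow.

\smallskip

\noindent(2)\enspace By item~(1), $T(ch_n)$ and $T(c'h_n)$ are proportional for large $n$.

\smallskip

\noindent(3)\enspace With $n$ as above, $L(ch_N)=k$ for all $N\ge n$. Since $ch_N=(ch_{N-1})a_N$, it follows that $\alpha(ch_N)$ begins with $k,ka_N^{-1},ka_{N-1}^{-1},\dots$, and agrees with $\alpha(h_N)$ in its first $N-n$ terms. So $s(ch_N,c'_N)=s(h_N,c'_N)$ for large $N$, and
$$
\ell(cc'h_N)-\ell(ch_N)=\ell(ch_Nc'_N)-\ell(ch_N)=\ell(h_Nc'_N)-\ell(h_N)=\tau(c').
$$

\noindent(4)\enspace Fix $m\ge\ell(c)$ and put $x=h_n^{-1}c$, with $n$ large. Since $\ell(xh_n)\le b$, we have $s(x,h_n)\ge m$. Hence $s(x,h_m)=m$, and
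$$
n+\ov\tau(c)-m=\ell(xh_m)\ge\ell(h_n^{-1})-\ell(ch_m)=n-m-\tau(c),
$$
as required.
\end{proof}

\begin{proposition}\label{laurent}
If $\lambda$ is not additive on $C$, then $C=k[t,t^{-1}]$ for a unit $t$ of $R$, and $\lambda(u)\ge2$.
\end{proposition}

\begin{proof}
The function $\tau$ takes a nonzero value on $E\setminus\{0\}$. Indeed, if $\tau(u)=0=\tau(1)$, then $\tau(u-\gamma)<0$ for some $\gamma\in k$. The same is true of $\ov\tau$.

Let $r>0$ be an even number such that, for large $n$,
\begin{equation}\label{period}
a_{n+r}=\gamma a_n+\kappa\quad\text{and}\quad a_{n+r}^{-1}=\gamma'a_n^{-1}+\kappa',
\end{equation}
with scalars depending on $n$. Such numbers exist by Lemma~\ref{degrees}(1) and its symmetric version. We have $\gamma\gamma'\ne0$, and $a_n$ is transcendental, so multiplying the two equalities gives $\kappa=0$. Thus $r$ is an eventual period of the sequence $(ka_n)$. Let $d$ be the least eventual period, which is even, and put $t=h_{n+d}h_n^{-1}$ for a large $n$. Then $th_m$ is a scalar multiple of $h_{m+d}$ for all $m\ge n$. Hence $t,t^{-1}\in E$ and $\tau(t)=d$. Items~(3) and~(4) of Lemma~\ref{degrees} give $\ov\tau(t)=-d$.

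The values of $\tau$ on $E\setminus\{0\}$ form a monoid containing $d\mathbb Z$. So they form a group $e\mathbb Z$, where $e>0$ divides $d$. Likewise the values of $\ov\tau$ form a group $\ov e\mathbb Z$. We claim that $e=\ov e$. Consider the vector space
$$
E_N=\{c\in E:\tau(c)\le N\text{ and }\ov\tau(c)\le N\}.
$$
By items~(2) and~(4) of Lemma~\ref{degrees}, $\dim E_N\le2N/e+1$. Choose $f_1,\dots,f_{d/\ov e}\in E$ whose values under $\ov\tau$ represent $\ov e\mathbb Z/d\mathbb Z$. The elements $f_it^j$ have distinct values under $\ov\tau$, so they are linearly independent, and $2N/\ov e-O(1)$ of them lie in $E_N$. Hence $e\le\ov e$, and the claim follows by symmetry.

By Lemma~\ref{degrees}(1) and its symmetric version, \eqref{period} now holds with $r=e$. Therefore $e=d$. Given $c\in E\setminus\{0\}$, write $\tau(c)=jd$. Subtracting a suitable multiple of $t^j$ lowers $\tau$. It does not raise $\ov\tau$, because $\ov\tau(t^j)=-\tau(c)\le\ov\tau(c)$. By Lemma~\ref{degrees}(4) we reach $0$ after finitely many such steps. So $E=k[t,t^{-1}]$. This algebra is commutative and contains $\Z(u)$, and thus it equals $\Z(u)$.

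Finally, $u\notin k$, so $\tau(u)\ge d$ or $\ov\tau(u)\ge d$. In both cases $\ell(u^N)\ge Nd\ge2N$.
\end{proof}

\begin{theorem}\label{structure}
Let $A$ and $B$ be domains and let $u\in A*B$ be hyperbolic. Then $\Z(u)$ is commutative. It is either $k[t,t^{-1}]$ or the ring of a curve with one place at infinity, and in the second case it is a finitely generated $k[u]$-module.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{commutative}, \ref{additive} and~\ref{laurent}.
\end{proof}

\begin{remark}\label{fields}
Let $k_0$ be any field, with algebraic closure $k$, and consider $k_0$-algebras that remain domains over $k$. The proof of Proposition~\ref{hyperbolic}(1) works over $k_0$, and $\lambda$ and centralizers are compatible with extension of scalars. So the theorem describes $\Z(u)\ot_{k_0}k$, and $\Z(u)$ is commutative and finitely generated, of dimension one. By Proposition~\ref{hyperbolic}(2) and induction, if non-scalar elements have commutative centralizers in each member of a family of such algebras, then the same holds in their free product. The main theorem of~\cite{Sn} is the case of polynomial factors.
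\end{remark}

\section{The case of division algebras}

In this section $A$ and $B$ are division algebras. We assume that $C$ is the ring of a curve with one place at infinity, and we will prove that $C=k[t]$.

We use a second copy of $K$ as a field of scalars, and write $V_K=V\ot_kK$ for any vector space $V$. Let $I$ be the kernel of the multiplication map $C_K\to K$, and put
$$
P:=IR_K .
$$
This right ideal and Gauss's lemma below are the tools used for group algebras in~\cite{MM}. There $P$ is principal because $R_K$ is a $2$-fir. Here $A_K$ may have non-principal right ideals, and our main task is to show that $P$ is principal nevertheless.

For each place $\fp$ of $K$, a local parameter $z$ gives embeddings $K\subseteq k((z))$ and $R_K\subseteq R((z))$. Let $\ord_\fp$ denote the order in $z$. Since $R$ is a domain, we have Gauss's lemma:
\begin{equation}\label{gauss}
\ord_\fp(xy)=\ord_\fp(x)+\ord_\fp(y)\qquad\text{for $x,y\in R((z))$.}
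\end{equation}
In particular $R_K$ is a domain. An element of $R_K$ whose order is nonnegative at every place belongs to $R$.

The domain $A_K$ is a central localization of $A\ot C$, so it is noetherian. Let $A'$ be its division ring of fractions. Define $B'$ in the same way, and let $R'$ be the free product of $A'$ and $B'$ over $K$. It contains $R_K=A_K*_KB_K$. Since $A((z))$ and $B((z))$ are division rings, each embedding $R_K\subseteq R((z))$ extends to a homomorphism $\iota_\fp\colon R'\to R((z))$.

We need two known facts about a free product $S=S_0*S_1$ of algebras over a field; see~\cite[Section~2]{B2} and~\cite[Section~5.3]{C2}.
\begin{itemize}
\item[-] Every projective right $S$-module is isomorphic to $(M_0\ot_{S_0}S)\oplus(M_1\ot_{S_1}S)$, where $M_i$ is a projective right $S_i$-module.
\item[-] If $S_0$ and $S_1$ are division algebras, then $S$ is a free ideal ring. In particular, free $S$-modules have a well defined rank.
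\end{itemize}

\begin{lemma}\label{induced}
After interchanging $A$ and $B$ if necessary, there is a nonzero projective right ideal $\fa$ of $A_K$ such that $P\cong\fa R_K$.
\end{lemma}

\begin{proof}
The ring $C_K$ is a noetherian domain of dimension one. It is regular at the maximal ideal $I$, because the curve is smooth at its generic point. So $I$ is invertible, and therefore it is generated by two elements. Write $I\oplus I'\cong C_K^2$, with $I'$ invertible. Tensoring with $R_K$ we obtain
$$
(I\ot_{C_K}R_K)\oplus(I'\ot_{C_K}R_K)\cong R_K^2,
$$
and both summands are nonzero. The kernel of $I\ot_{C_K}R_K\to P$ is killed by $I$, so it is zero.

Decompose both summands according to the first fact above and extend scalars to $R'$. By the second fact, the ranks of the four projective modules over $A_K$ and $B_K$ add up to $2$. A nonzero projective module over a noetherian domain has positive rank. Hence $P$ is induced from a single projective module of rank one, say over $A_K$. This module is isomorphic to a right ideal $\fa$, and $\fa\ot_{A_K}R_K\cong\fa R_K$ since $R_K$ is free over $A_K$.
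\end{proof}

\begin{proposition}\label{principal}
The right ideal $P$ is principal.
\end{proposition}

\begin{proof}
It suffices to show that $\fa\cong A_K$. Let $\theta\colon\fa R_K\to P$ be an isomorphism, and put $\fa^*=\{a\in A':a\fa\subseteq A_K\}$. By the dual basis lemma, $1=\sum e_je_j^*$ with $e_j\in\fa$ and $e_j^*\in\fa^*$. Since $uP\subseteq P$, we can define
$$
p=\sum\theta(e_j)e_j^*\in R'\qquad\text{and}\qquad u'=\sum\theta^{-1}\bigl(u\theta(e_j)\bigr)e_j^*\in\fa R_K\fa^*.
$$
Then $\theta(x)=px$ for $x\in\fa R_K$, and $up=pu'$. The elements $\iota_\fp(p)$ are nonzero, because $p\fa$ is a nonzero subset of $R_K$. By~\eqref{gauss}, each $\iota_\fp(u')$ has order $0$. So
\begin{equation}\label{isometry}
\ord_\fp(u'\pi)=\ord_\fp(\pi)\qquad\text{for all $\pi\in\fa$ and all $\fp$.}
\end{equation}

We claim that $u'\notin A'$. Otherwise, the lowest coefficients in $u\,\iota_\fp(p)=\iota_\fp(p)\iota_\fp(u')$ give $up_0=p_0a$, with $0\ne p_0\in R$ and $a\in A$. Then $u^Np_0=p_0a^N$ has bounded length, whereas $\ell(u^Np_0)\ge\ell(u^N)-\ell(p_0)$ is unbounded.

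Now $R=A\oplus\bigoplus_wAwA$, where $w$ runs through the reduced words that begin and end in $B$, and $AwA\cong A\ot A$. Accordingly, $u'$ is the sum of an element of $\fa\fa^*$ and of elements of the spaces $\fa w\fa^*$. By the claim, one of the latter is nonzero. Write it as
$$
\sum_{i=1}^r\pi_iw\pi_i^*,
$$
where the $\pi_i\in\fa$, and also the $\pi_i^*\in\fa^*$, are linearly independent over $K$. Let $V=\sum K\pi_i$. For each linear form $\chi\colon A\to k$, extended to a $K$-linear map $A_K\to K$, define
$$
\Phi_\chi\colon V\to V,\qquad\Phi_\chi(\pi)=\sum_i\pi_i\,\chi(\pi_i^*\pi).
$$
This map is $K$-linear. The element $\Phi_\chi(\pi)$ is obtained from $u'\pi$ by projecting onto $(AwA)_K$ and applying $\mathrm{id}\ot\chi$. Both operations are defined over $k$, so~\eqref{isometry} gives
$$
\ord_\fp\Phi_\chi(\pi)\ge\ord_\fp(\pi)\qquad\text{for all $\fp$.}
$$
Consequently the nonzero $k$-vector space
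$$
\{\pi\in V:\ord_\fp(\pi)\ge\ord_\fp(\pi_1)\text{ for all }\fp\}
$$
is stable under all the $\Phi_\chi$. It is finite dimensional by the Riemann--Roch theorem, since $V\subseteq U_K$ for a finite dimensional subspace $U$ of $A$.

Let $S$ be a minimal nonzero stable $k$-subspace of it. By Burnside's theorem, the unital $k$-algebra generated by the $\Phi_\chi$ induces every $k$-linear endomorphism of $S$. As the $\Phi_\chi$ are $K$-linear, a $k$-basis of $S$ is linearly independent over $K$. After a change of basis in $V$, and the dual change in the $\pi_i^*$, we may assume that the list $\pi_1,\dots,\pi_r$ begins with a $k$-basis of $S$. Then $\Phi_\chi(\pi_1)\in S$ implies $\chi(\pi_1^*\pi_1)\in k$ for every $\chi$. So $\pi_1^*\pi_1$ is a nonzero element of $A$, and hence a unit. It follows that $\pi_1^*\fa=A_K$, which finishes the proof.
\end{proof}

\begin{theorem}\label{division}
If $A$ and $B$ are division algebras and $u\in A*B$ is hyperbolic, then $\Z(u)$ is $k[t]$ or $k[t,t^{-1}]$.
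\end{theorem}

\begin{proof}
By Theorem~\ref{structure} we can keep the assumption made in this section. Write $P=pR_K$ with $p\in R_K$. For $c\in C$ we have $cp=p\,\sigma(c)$ for a unique $\sigma(c)\in R_K$. By~\eqref{gauss}, $\sigma(c)$ has no poles, so $\sigma(c)\in R$. Consider the left $C$-module
$$
Y=\{r\in R:cr=r\sigma(c)\text{ for all }c\in C\}.
$$
Since $\sigma(C)\subseteq R$, we have $p\in Y_K$.

We first check that
\begin{equation}\label{IY}
IY\subseteq C_Kp .
\end{equation}
Let $f\in I$ and $r\in Y$, and write $fr=px$. From $cfr=fr\sigma(c)$ we see that $x$ commutes with $\sigma(C)$. So $py\mapsto pxy$ is an endomorphism of $P$ as a $(C_K,R_K)$-bimodule. The bimodule endomorphisms of $R_K$ are the left multiplications by elements of $C_K$, since $C$ is its own centralizer. The same is true of $P\cong I\ot_{C_K}R_K$, because $I$ is invertible. Thus $fr\in C_Kp$.

Next take $0\ne f\in I$ and write $f=pq$. Then $\sigma(c)q=qc$ for $c\in C$. A nonzero coefficient $q_0\in R$ of $q$, with respect to a $k$-basis of $K$, satisfies the same equations. Hence $J:=Yq_0$ is a nonzero ideal of $C$. Put $g=pq_0\in J_K$. The right ideal $P$ is proper, because $R_K/P\cong K\ot_CR$. So $P\cap C_K=I$, and $g\in I$. The maximal ideal $I$ does not contain $J$, and therefore $I\cap J_K=IJ_K$. Together with~\eqref{IY}, this gives
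$$
IJ_K=gC_K .
$$

The ideal $I$ is generated by finitely many elements of the form $c\ot1-1\ot c$. So the last equality already holds in $C\ot C[1/e]$, for some nonzero $e\in C$. Reducing the second factor modulo a maximal ideal $\fm$ with $e\notin\fm$, we find that $\fm J$ is a principal ideal $g_\fm C$. Choose two distinct regular maximal ideals $\fm$ and $\fm'$ of this kind, and put $w=g_\fm/g_{\fm'}$. Then $\fm=w\fm'$. So $w$ has a simple zero at $\fm$ and a simple pole at $\fm'$, and it is a unit in every other local ring of $C$. Its order at the unique place at infinity must be $0$. Hence $K=k(w)$.

The local ring of $C$ at any maximal ideal other than $\fm$ and $\fm'$ dominates the localization of $k[w]$ at a maximal ideal. The latter is a discrete valuation ring of $K$, so the two rings coincide. Thus $C$ is the ring of a nonsingular rational curve with one place at infinity. That is, $C=k[t]$.
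\end{proof}

\begin{remark}
Both cases occur in $k(x)*k(y)$. The centralizer of $xy$ contains a non-scalar unit, so it is $k[t,t^{-1}]$. The centralizer of $x+y$ is $k[t]$ by Proposition~\ref{laurent}, because $\lambda(x+y)=1$.
\end{remark}

\begin{corollary}\label{embeddable}
If $A$ and $B$ are subalgebras of division algebras and $u\in A*B$ is hyperbolic, then $\Z(u)$ is isomorphic to $k[t,t^{-1}]$ or to a subalgebra of $k[t]$.
\end{corollary}

\begin{proof}
Let $A\subseteq D_0$ and $B\subseteq D_1$, with $D_0$ and $D_1$ division algebras. The inclusion of $A*B$ in $D_0*D_1$ preserves $|\cdot|$, so $u$ remains hyperbolic. By Theorem~\ref{division} and L\"uroth's theorem, the field of fractions of $\Z(u)$ is rational. If $\Z(u)$ is not a Laurent polynomial ring, then it has one place at infinity by Theorem~\ref{structure}, and its normalization is $k[t]$.
\end{proof}

\section{The realization of the curves}

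We now show that every algebra other than $k$ allowed by Corollary~\ref{embeddable} or by Theorem~\ref{structure} does occur. In this section $C$ is a given commutative algebra, $B=k[y]$, and $A$ is to be constructed.

\begin{lemma}\label{retract}
Let $A$ be a domain, and let $\varphi\colon C\to R$ and $\rho\colon R\to C$ be algebra maps with $\rho\varphi=\mathrm{id}$. If $u\in\varphi(C)$ is hyperbolic, then $\Z(u)=\varphi(C)$.
\end{lemma}

\begin{proof}
We have $\varphi(C)\subseteq\Z(u)$, so $\rho$ maps $\Z(u)$ onto $C$, which is a domain different from $k$. By Theorem~\ref{structure}, every nonzero prime ideal of $\Z(u)$ has quotient $k$. Hence $\rho$ is injective on $\Z(u)$.
\end{proof}

\begin{proposition}\label{singular}
Every subalgebra $C\ne k$ of $k[x]$ is isomorphic to the centralizer of a hyperbolic element of $A*k[y]$, for some commutative domain $A$.
\end{proposition}

\begin{proof}
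Take $A=C+vk[x,v]$, and let $t=x+vyv\in k[x,v]*k[y]$. For $f\in C$, the difference $f(t)-f(x)$ is a sum of products of $y$'s and of polynomials divisible by $v$. So $\varphi(f):=f(t)$ lies in $A*k[y]$. Setting $y=v=0$ gives a left inverse $\rho$ of $\varphi$. Since $|t^N|=2N+1$ for $N\ge1$, the element $\varphi(f)$ is hyperbolic whenever $f\notin k$. Now apply Lemma~\ref{retract}.
\end{proof}

Let $C$ be the ring of an arbitrary curve with one place $\infty$ at infinity. The construction below combines the subspaces of $k((z))$ used in Krichever's theory~\cite{Mu,SW} with the formula for the resolvent of a perturbation of rank one.

A local parameter at $\infty$ embeds $C$ in $\Lambda=k((z))$. Let $\Res$ denote the coefficient of $z^{-1}$. There is a $C$-submodule $M$ of $\Lambda$ with
$$
\Lambda=M\oplus k[[z]].
$$
Indeed, let $X$ be the complete nonsingular model of the curve, of genus $g$. A general divisor $D$ of degree $g-1$ has $H^0(X,D)=H^1(X,D)=0$. If $n$ is its multiplicity at $\infty$, we can take $M=z^nH^0(X\setminus\{\infty\},D)$.

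The space $M$ has a basis $m_i=z^{-i-1}+\sum_{j\ge0}\gamma_{ij}z^j$, for $i\ge0$. The $C$-module
$$
M'=\{f'\in\Lambda:\Res(f'f)=0\text{ for all }f\in M\}
$$
meets $k[[z]]$ trivially and contains the series $m'_j=z^{-j-1}-\sum_{i\ge0}\gamma_{ij}z^i$, for $j\ge0$. So these form a basis of $M'$. For any vector space $V$, it follows that
\begin{equation}\label{orthogonal}
\begin{gathered}
V((z))=(M\ot V)\oplus V[[z]],\\
M\ot V=\{\xi\in V((z)):\Res(f'\xi)=0\text{ for all }f'\in M'\}.
\end{gathered}
\end{equation}

We define an algebra $A=\bigoplus_wA_{(w)}$, graded by the free monoid on two letters $\mu$ and $\nu$. For a word $w=w_1\cdots w_r$ we put $A_{(w)}=V_0\ot\cdots\ot V_r$, where
$$
V_i=\begin{cases}
\Lambda/k[[z]]&\text{if $w_i=\nu$ and $w_{i+1}=\mu$,}\\
M'&\text{if $w_i=\nu$ and $w_{i+1}\ne\mu$,}\\
M&\text{if $w_i\ne\nu$ and $w_{i+1}=\mu$,}\\
C&\text{otherwise.}
\end{cases}
$$
The missing letters $w_0$ and $w_{r+1}$ count as different from $\mu$ and $\nu$. The product $A_{(w)}\times A_{(w')}\to A_{(ww')}$ concatenates the tensors and multiplies the two adjacent factors in $\Lambda$, by means of one of the maps
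\begin{equation}\label{pairings}
C\times C\to C,\quad C\times M\to M,\quad M'\times C\to M',\quad M'\times M\to\Lambda/k[[z]].
\end{equation}
This product is associative. Indeed, if the middle term has a nonempty word, the two multiplications involve different tensor factors, and otherwise we use the associativity of $\Lambda$. The component of the empty word is the subalgebra $C$.

\begin{lemma}\label{domain}
The algebra $A$ is a domain, and the units of $R=A*k[y]$ are scalars.
\end{lemma}

\begin{proof}
The nonzero elements of $M$ and $M'$ have poles, so each map in~\eqref{pairings} sends pairs of nonzero elements to nonzero elements. As in the proof of Proposition~\ref{tops}(1), a product of nonzero homogeneous elements is then nonzero. Ordering the words by length, and lexicographically within each length, we conclude that $A$ is a domain whose units lie in $C$. These are scalars, since there is only one place at infinity.

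Let $xx'=1$ in $R$. By Corollary~\ref{product}, $\ell(x)=\ell(x')=s(x,x')$. This number is even. It is at most $1$, because a second term of $\beta(x')$ would be spanned by a non-scalar unit of a factor. So $x,x'\in A$.
\end{proof}

\begin{theorem}\label{curves}
The ring $C$ of any curve with one place at infinity is isomorphic to the centralizer of a hyperbolic element of $A*k[y]$, for some domain $A$.
\end{theorem}

\begin{proof}
Let $A$ be as above. For $f\in M$, $f'\in M'$ and $q\in\Lambda$, put
$$
f^\mu=f\ot1\in A_{(\mu)},\qquad(f')^\nu=1\ot f'\in A_{(\nu)},\qquad[q]=1\ot(q+k[[z]])\ot1\in A_{(\nu\mu)}.
$$
Then $(f')^\nu c=(f'c)^\nu$ for $c\in C$, and $(f')^\nu f^\mu=[f'f]$. We work in $R((z))$, in which $\Lambda$ is central. To distinguish it from $c\in A$, we write $c(z)$ for the image of $c\in C$ in $\Lambda$. Consider the series
$$
\psi=\sum_{j\ge0}(m'_j)^\nu z^j\qquad\text{and}\qquad G=\sum_{j\ge1}[z^{-j-1}]z^j .
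$$
They satisfy $\Res(f'\psi)=(f')^\nu$ for $f'\in M'$, and $\Res(qG)=[q]$ whenever $\Res q=0$. By~\eqref{orthogonal} it follows that
\begin{equation}\label{congruences}
c(z)\psi-\psi c\in M\ot A\qquad\text{and}\qquad Gf-\psi f^\mu\in M\ot A
\end{equation}
for all $c\in C$ and $f\in M$. Set
$$
H=(M\ot R)\oplus\psi R\qquad\text{and}\qquad H_0=(1-Gy)(M\ot R).
$$
By~\eqref{congruences}, these right $R$-modules are stable under multiplication by each $c(z)$, and $H_0\subseteq H$. Since $1-Gy$ is a unit of $R[[z]]$, we have $R((z))=H_0\oplus R[[z]]$. Moreover $H\cap R[[z]]=\psi R$. Hence $H=H_0\oplus\psi R$, and $H/H_0$ is a free right $R$-module with basis $\psi$. The action of $C$ on it defines an algebra map $\varphi\colon C\to R$, characterized by
$$
c(z)\psi-\psi\varphi(c)\in H_0 .
$$

Let $\varepsilon\colon R\to A$ be the map that fixes $A$ and sends $y$ to $0$. Applied to the coefficients, it sends $H_0$ into $M\ot A$. By~\eqref{congruences}, the series $\psi\cdot(\varepsilon\varphi(c)-c)$ lies in both $M\ot A$ and $A[[z]]$. So $\varepsilon\varphi(c)=c$. Composing $\varepsilon$ with the projection of $A$ onto $C$, we obtain a left inverse $\rho$ of $\varphi$.

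By Lemmas~\ref{retract} and~\ref{domain}, it remains to check that $\varphi(c)\notin A\cup k[y]$ for $c\in C\setminus k$. Applying $\varepsilon$ shows that $\varphi(c)\notin k[y]$. Suppose that $\varphi(c)\in A$. Then $\varphi(c)=c$, and $\xi:=c(z)\psi-\psi c$ lies in $H_0$ and in $M\ot A$. So
$$
(1-Gy)^{-1}\xi=\xi+Gy\xi+GyGy\xi+\cdots
$$
belongs to $M\ot R$, and so does its part $Gy\xi$ of degree one in $y$. Write $\xi=\sum f_ir_i$, with $r_i\in A$ and with linearly independent $f_i\in M$. By~\eqref{congruences},
$$
Gy\xi\equiv\psi\sum_if_i^\mu yr_i\pmod{M\ot R}.
$$
Hence $\sum f_i^\mu yr_i=0$. Since $AyA\cong A\ot A$, all the $r_i$ vanish, and $\xi=0$. This is impossible, because $c(z)\psi$ has a pole and $\psi c$ does not.
\end{proof}

\begin{remark}
If the curve is not rational, Corollary~\ref{embeddable} shows that the domain $A$ of this construction embeds in no division algebra.
\end{remark}

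\end{document}
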